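# Critical Coupling and Re-entrant Repulsion in a Harmonically Coupled Active Binary System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two active Brownian particles joined by a spring can effectively repel each other. This repulsion has been characterized in limits where each rotational diffusion constant $D_i$ is either negligible or very large compared with the coupling $k$. We treat finite $D_i/k$. We obtain the exact condition for short-range repulsion and a bound on its threshold temperature with an optimal prefactor. We prove that there is a universal critical ratio $D_i/k$ beyond which the interaction is nowhere repulsive, for any speeds and temperature. At strong coupling, we derive the scaling form of the separation distribution near contact, and find that short-range attraction occupies exactly one window of speed differences. For equal persistence times, the threshold temperature is unique in this scaling limit. For very unequal ones, particles with the same speed repel, and heating can turn the short-range force from attractive to repulsive and back.

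## 1. Introduction

Self-propelled particles operate far from equilibrium [1], and their stationary statistics need not reflect the forces between them. Two run-and-tumble particles with only hard-core exclusion, for instance, behave as though they attract [2]. The converse also occurs. Sarkar and Basu found that attractively coupled active Brownian particles (ABPs) with different speeds develop a short-range repulsion [3].

Sarkar, Chatterjee and Basu [4] studied this effect for two harmonically coupled ABPs in a thermal bath. They solved three limits, in which each orientation is either frozen or replaced by white noise. For frozen orientations, they concluded that repulsion is caused solely by the speed difference and that it disappears above a threshold temperature. The one-dimensional run-and-tumble analogue has since been solved at all couplings [5], using the closed-form distribution of a single trapped particle. No such closed form is known for an ABP. Its moments [6–8] and series representations [9, 10] are available, and its change of shape with the trap stiffness has been studied by approximate theory and numerics [9, 11]. To our knowledge, these works do not establish where the repulsion begins and ends at finite persistence.

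Here we address this question with rigorous arguments. We obtain results valid at arbitrary coupling, prove the existence of a critical coupling, and resolve the strong-coupling phase diagram. The last of these shows that the frozen-orientation picture changes qualitatively at small but nonzero rotational diffusion.

Section 2 defines the model and states the results, which are derived in Sec. 3. Section 4 lists what remains open. Two technical estimates are proved in the appendices.

## 2. Model and results

The model is that of Ref. [4]. The positions and orientations of two particles in the plane obey

$$\dot{\mathbf r}_{1,2}=\mp k(\mathbf r_1-\mathbf r_2)+v_{1,2}\,\hat{\mathbf n}_{1,2}+\sqrt{2T}\,\boldsymbol\xi_{1,2},\qquad \dot\theta_i=\sqrt{2D_i}\,\eta_i, \tag{1}$$

where $\hat{\mathbf n}_i=(\cos\theta_i,\sin\theta_i)$ and the noises are independent unit white noises. We take $k,v_i,D_i>0$ and $T\ge0$, and define

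$$a_i=\frac{v_i}{2k},\qquad \alpha_i=\frac{D_i}{2k}.$$

The equation for $\mathbf r=\mathbf r_1-\mathbf r_2$ is linear. Identifying the plane with $\mathbb C$, its stationary solution is

$$\mathbf r=Y+\mathbf w,\qquad Y=a_1Z_1-a_2Z_2,\qquad Z_i=\int_0^\infty ds\,e^{-s}e^{\mathrm i\theta_i(s)}. \tag{2}$$

Here $s$ is time measured backwards in units of $1/2k$, so $\theta_i(s)$ is a Brownian motion with diffusion constant $\alpha_i$ and a uniform initial value. The vector $\mathbf w$ is Gaussian, with variance $T/k$ per component. The three variables $Z_1$, $Z_2$ and $\mathbf w$ are independent. The same decomposition is used for run-and-tumble particles in Ref. [5].

Let $\rho(r)$ be the planar density of $\mathbf r$, so that the radial distribution is $2\pi r\rho(r)$. The effective potential of Ref. [4] and the curvature at contact are

$$V_{\rm eff}(r)=-T\log\rho(r)+\text{const},\qquad \Omega=\nabla^2\rho\,\big|_{r=0}. \tag{3}$$

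The interaction is *repulsive at distance $r$* if $\rho'(r)>0$. It is *repulsive at contact* if $\Omega>0$, and *attractive at contact* if $\Omega<0$. The contact criterion is the one used in Ref. [4], whose coefficient $B$ has the sign of $-\Omega$. These definitions also make sense at $T=0$.

Our results are the following.

**(I) Arbitrary coupling.** For all parameters with $T>0$, $\rho$ and $\Omega$ are given by the convergent series (10) and (11). The interaction is attractive at every distance if

$$T\ge T_A\equiv\frac{v_1^2}{4(D_1+2k)}+\frac{v_2^2}{4(D_2+2k)}, \tag{4}$$

and the prefactor $1/4$ cannot be reduced. Identical particles, and all pairs sufficiently close to them, attract at contact at every temperature.

**(II) Critical coupling.** There is a finite number $\alpha_*$ such that, if $D_1,D_2\ge2\alpha_*k$, the interaction is nowhere repulsive, whatever $v_1$, $v_2$ and $T$. Conversely, if $D_1\le4.2k$ and $v_2/v_1$ is small enough, it is repulsive at some distance at low temperature. If in addition $D_1\le1.6k$, it is repulsive at contact over a range of temperatures.

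**(III) Strong coupling.** Let $\epsilon\to0$ with $\kappa_1,\kappa_2>0$, $x$ and $\tau\ge0$ fixed, where

$$\alpha_i=\epsilon\kappa_i,\qquad \frac{v_1-v_2}{v_2}=\epsilon x,\qquad T=\frac{\epsilon^2v_2^2}{4k}\,\tau. \tag{5}$$

Then $\rho$ has the explicit scaling form (16). Contact is attractive inside a single window $x_-(\tau)<x<x_+(\tau)$ and repulsive outside it. Moreover:

- **(a)** For $D_1=D_2$, we have $x_-=-x_+$, $x_+(0)>0$, and $x_+$ is strictly increasing. Repulsion therefore needs a relative speed difference of order $D/k$ even at $T=0$, and it then has a unique threshold temperature.
- **(b)** For $D_2/D_1$ small enough, particles with *equal* speeds repel at contact at low temperature.
- **(c)** For $D_2/D_1$ small enough, there is an interval of speed differences in which contact is attractive at $T=0$, repulsive at an intermediate temperature, and attractive again at high temperature. At low temperature, $V_{\rm eff}$ then has at least two minima.

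The signs of $\Omega$ in (III) hold in the model (1) for all sufficiently small $\epsilon$, uniformly on compact parameter sets that avoid the curves $x_\pm$. In particular, (b) and (c) occur on open sets of parameters with finite $D_i/k$.

## 3. Stationary distribution of the separation

For a single variable $Z$ with diffusion constant $\alpha$, define

$$u_\alpha(q,\theta)=\big\langle e^{\mathrm iq\,{\rm Re}Z}\,\big|\,\theta(0)=\theta\big\rangle,\qquad \phi_\alpha(q)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,u_\alpha(q,\theta)=\langle J_0(q|Z|)\rangle .$$

Equation (2) gives

$$\rho(r)=\frac1{2\pi}\int_0^\infty dq\,q\,J_0(qr)\,\phi_{\alpha_1}(a_1q)\,\phi_{\alpha_2}(a_2q)\,e^{-Tq^2/2k}. \tag{6}$$

We prove in Appendix A that there are absolute constants $C,c>0$ such that

$$|u_\alpha(q,\theta)|\le C\exp\!\big[-c\min(q^2/\alpha,\sqrt{\alpha q})\big]\qquad(\alpha\ge1), \tag{7a}$$

$$|\phi_\alpha(q)|\le Cq^{-1/2}\exp\!\big[-c\sqrt{\alpha q}\,\big]\qquad(\alpha\le1). \tag{7b}$$

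Hence $\rho$ is smooth even at $T=0$. It depends continuously on all the parameters, as do its derivatives.

### 3.1. Arbitrary coupling

#### 3.1.1. Radial distribution

Let $W=e^{-\mathrm i\theta(0)}Z$ and $N_{mn}=\langle W^m\bar W^n\rangle/(m!\,n!)$. Gredat, Dornic and Luck [6] showed that

$$\lambda_{mn}N_{mn}=N_{m-1,n}+N_{m,n-1},\qquad \lambda_{mn}=m+n+\alpha(m-n)^2, \tag{8}$$

with $N_{00}=1$ and $N_{mn}=0$ if an index is negative. In particular, $N_{mn}=N_{nm}\ge0$. Since the phases of $Z_1$ and $Z_2$ are uniform and independent,

$$M_n\equiv\langle|Y|^{2n}\rangle=(n!)^2\sum_{j+l=n}a_1^{2j}a_2^{2l}\,N^{(1)}_{jj}N^{(2)}_{ll}. \tag{9}$$

For $T>0$, set $\beta=k/2T$. Averaging over the direction of $Y$ gives

$$\rho(r)=\frac\beta\pi e^{-\beta r^2}\big\langle e^{-\beta|Y|^2}I_0(2\beta r|Y|)\big\rangle .$$

Expanding $I_0$, we obtain

$$\rho(r)=\frac\beta\pi e^{-\beta r^2}\sum_{n\ge0}b_n\frac{(\beta r^2)^n}{n!},\qquad b_n=\frac{\big\langle(\beta|Y|^2)^ne^{-\beta|Y|^2}\big\rangle}{n!}=\sum_{l\ge0}\frac{(-1)^l\beta^{n+l}M_{n+l}}{n!\,l!}. \tag{10}$$

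All these sums converge absolutely, because $|Y|\le a_1+a_2$. The curvature at contact is

$$\Omega=\frac{4\beta^2}{\pi}(b_1-b_0)=-\frac{4\beta^2}{\pi}\sum_{n\ge0}\frac{(n+1)(-\beta)^n}{n!}M_n . \tag{11}$$

The threshold temperatures at any coupling are the points where (11) changes sign. For $\alpha_1=\alpha_2=0$ one has $b_0-b_1=b_0B/(8kT)$, with $B$ the strong-coupling coefficient of Ref. [4].

#### 3.1.2. Bound on the threshold temperature

We first show that

$$(1+\alpha)N_{m+1,n}\le N_{mn}\qquad\text{for } m\ge n\ge0. \tag{12}$$

We use induction on $n$, the case $n=-1$ being trivial. By (8) and the induction hypothesis,

$$\lambda_{m+1,n}N_{m+1,n}\le N_{mn}+\frac{N_{m,n-1}}{1+\alpha}\le\frac{1+\alpha+\lambda_{mn}}{1+\alpha}N_{mn}.$$

Since $\lambda_{m+1,n}-\lambda_{mn}\ge1+\alpha$ for $m\ge n$, this proves (12).

On the diagonal, (8) and (12) give $(n+1)N_{n+1,n+1}=N_{n+1,n}\le N_{nn}/(1+\alpha)$. We now multiply the sum in (9) for $M_{n+1}$ by $n+1=j+l$, and apply this inequality to the two resulting terms. The result is

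$$M_{n+1}\le(n+1)M_1M_n,\qquad M_1=\frac{a_1^2}{1+\alpha_1}+\frac{a_2^2}{1+\alpha_2}=\frac{2T_A}{k}. \tag{13}$$

Moment inequalities of this type are familiar from ultra sub-Gaussian random vectors [12].

Reweighting a nonconstant variable by a strictly decreasing function of itself lowers its mean. Apply this to $|Y|^2$, first weighted by $|Y|^{2n}$ and then reweighted by $e^{-\beta|Y|^2}$. This gives

$$\frac{b_{n+1}}{b_n}<\frac{\beta M_{n+1}}{(n+1)M_n}\le\frac{T_A}{T}.$$

By (10), $\rho'(r)$ is a positive multiple of $\sum_n(b_{n+1}-b_n)(\beta r^2)^n/n!$. Thus $T\ge T_A$ implies $\Omega<0$ and $\rho'(r)<0$ for all $r>0$.

As $D_1\to0$ and $v_2\to0$, $|Y|$ tends to the constant $a_1$, and $b_1/b_0\to T_A/T$. The prefactor in (4) is therefore optimal.

#### 3.1.3. Sufficient conditions for repulsion

Two explicit criteria follow from the first two moments:

$$\frac{M_2}{M_1^2}<\frac43\ \Rightarrow\ \text{repulsion at some distance at low }T,\qquad \frac{M_2}{M_1^2}<1+e^{-2}\ \Rightarrow\ \Omega>0\text{ at }T=\frac{kM_2}{4M_1}. \tag{14}$$

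For the first, a radially non-increasing density is a mixture of uniform densities on centred discs. Any such mixture has $\langle r^4\rangle\ge\frac43\langle r^2\rangle^2$. So $\rho'>0$ somewhere at $T=0$, and by continuity also at small $T$.

For the second, let $F(y)=(1-y)e^{-y}$, so that $b_0-b_1=\langle F(\beta|Y|^2)\rangle$. Since $F'(2)=0$,

$$\frac{F(y)+e^{-2}}{(y-2)^2}=\int_0^1dt\,(1-t)\,F''\big(2+t(y-2)\big).$$

The function $F''(y)=(3-y)e^{-y}$ decreases on $[0,3]$ and is negative afterwards. On $y\ge0$ the integral is therefore largest at $y=0$, which gives

$$F(y)\le-e^{-2}+(1+e^{-2})(1-y/2)^2 .$$

Averaging with $\beta=2M_1/M_2$ yields $b_0-b_1\le1-(1+e^{-2})M_1^2/M_2$, which proves the second criterion.

As $v_2/v_1\to0$, Eqs. (8) and (9) give

$$\frac{M_2}{M_1^2}\to1+\frac{2\alpha_1^2}{(1+2\alpha_1)(3+\alpha_1)}.$$

This increasing function is below $4/3$ for $\alpha_1<(7+\sqrt{97})/8=2.106\ldots$, and below $1+e^{-2}$ for $\alpha_1\le0.8$. This proves the converse statements in (II).

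#### 3.1.4. The special case of identical particles

For $v_1=v_2$ and $D_1=D_2$, the product of the two functions $\phi$ in (6) is a square. Hence $\Omega<0$, and $\rho(r)<\rho(0)$ for all $r>0$, at every temperature. Continuity on the compact range $0\le T\le T_A$, together with Sec. 3.1.2, extends $\Omega<0$ to all nearby parameters and all $T$. This completes (I).

### 3.2. Strong-coupling regime

For frozen orientations, $a_iZ_i$ lies on a circle of radius $a_i$. Weak rotational diffusion spreads this circle into a thin ring, displaced inwards. The behaviour near contact is set by the overlap of the two rings.

#### 3.2.1. Scaling form of the distribution

Write $\theta(s)-\theta(0)=\sqrt{2\alpha}\,\mathcal B(s)$, with $\mathcal B$ a standard Brownian motion. We have $|Z|^2=\iint ds\,ds'\,e^{-s-s'}\cos[\theta(s)-\theta(s')]$. By dominated convergence, almost surely as $\alpha\to0$,

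$$\frac{1-|Z|}{\alpha}\to Q=\int_0^\infty ds\,e^{-s}\mathcal B^2-\Big(\int_0^\infty ds\,e^{-s}\mathcal B\Big)^2 .$$

This weak-noise expansion goes back to Ref. [6]. We derive the one property of it that we need.

The variable $Q$ is a non-negative quadratic form in the white noise $\dot{\mathcal B}$, with kernel $e^{-\max(s,s')}-e^{-s-s'}$. Let $j_n$ be the positive zeros of $J_1$. Bessel's equation shows that $\partial_sJ_0(j_ne^{-s/2})$ is an eigenfunction with eigenvalue $4/j_n^2$. These eigenvalues sum to $1/2$, which is the trace of the kernel, so there are no other nonzero ones. With independent standard Gaussians $G_n$, therefore,

$$Q\overset{d}{=}\sum_{n\ge1}\frac{4G_n^2}{j_n^2},\qquad \langle e^{-\lambda Q}\rangle=\left[\frac{\sqrt{8\lambda}}{2I_1(\sqrt{8\lambda})}\right]^{1/2},\qquad\langle Q\rangle=\frac12. \tag{15}$$

Let $h(x,\tau)$ be the density of $\kappa_1Q_1-\kappa_2Q_2+\sqrt\tau\,G$, where $Q_1$, $Q_2$ and the standard Gaussian $G$ are independent. Its Fourier transform decays faster than any power. So $h$ is smooth down to $\tau=0$ and satisfies $\partial_\tau h=h''/2$, where primes denote $x$-derivatives.

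We claim that, in the limit (5),

$$2\pi\epsilon a_2^2\,\rho(\epsilon a_2u)\to\Psi(u)=\frac1\pi\int_0^\pi d\vartheta\;h(x+u\cos\vartheta,\tau), \tag{16}$$

together with all derivatives in $u$.

To see this, put $q=p/(\epsilon a_2)$ in (6). Since $\langle1-|Z|^2\rangle=\alpha/(1+\alpha)$, the event $|Z|<1/2$ has probability at most $4\alpha/3$. On its complement we use $J_0(y)=\sqrt{2/\pi y}\,[\cos(y-\pi/4)+O(1/y)]$. For fixed $p>0$, this gives

$$\frac{\pi p}{\epsilon}\,\phi_{\alpha_1}(a_1q)\phi_{\alpha_2}(a_2q)=\big\langle\cos p(x-\kappa_1Q_1+\kappa_2Q_2)\big\rangle+\Big\langle\sin\Big[\frac{2p}{\epsilon}+p(x-\kappa_1Q_1-\kappa_2Q_2)\Big]\Big\rangle+o(1).$$

By (7b), the left side is bounded by $Ce^{-c\sqrt{\kappa_1p}}$ uniformly in $\epsilon$. By (15), the two averages also decay faster than any power of $p$. Hence the $o(1)$ term drops out of (6) by dominated convergence, and the sine term drops out by the Riemann–Lebesgue lemma.

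The cosine term gives (16), on using $J_0(pu)=\pi^{-1}\int_0^\pi d\vartheta\,e^{\mathrm ipu\cos\vartheta}$. Derivatives in $u$ only insert powers of $p$. The argument applies along any convergent sequence of parameters, so the convergence is uniform on compact parameter sets.

Expanding (16) near $u=0$, we find

$$\Psi(u)=h+\frac{h''}{4}u^2+\frac{h''''}{64}u^4+O(u^6),\qquad 2\pi\epsilon^3a_2^4\,\Omega\to h''(x,\tau). \tag{17}$$

#### 3.2.2. Window of attraction

We use a theorem of Kwaśnicki [13, Corollary 1.2]. Suppose that a smooth, infinitely divisible density has a Lévy density $\nu$ such that $y\nu(y)$ and $y\nu(-y)$ are completely monotone for $y>0$. Then its $n$-th derivative changes sign exactly $n$ times, for every $n$.

This applies to $h$, because by (15) both $y\nu(y)$ and $y\nu(-y)$ are sums of decaying exponentials with positive coefficients. So $h''$ has the sign pattern $+,-,+$.

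There are no further or degenerate zeros. If $h^{(n)}$ vanished in the interior of one of its $n+1$ lobes, that lobe would contain two extra extrema, and $h^{(n+1)}$ would change sign too often. We apply this with $n=2$ and $n=3$, and note that $h$ cannot vanish on a half-line. It follows that $h''$ has exactly two zeros $x_-(\tau)<x_+(\tau)$, and that both are simple. By (17), these bound the window in (III).

For large $\tau$, Taylor expansion about the mean shows that $h''$ differs by $O(\tau^{-5/2})$ from the second derivative of a Gaussian with mean $(\kappa_1-\kappa_2)/2$ and variance $\tau$. Therefore

$$x_\pm(\tau)=\frac{\kappa_1-\kappa_2}{2}\pm\sqrt\tau+O(\tau^{-1/2}). \tag{18}$$

In the original variables, this part of the boundary reads

$$T^*\simeq\frac1{4k}\Big[v_1-v_2-\frac{v_2(D_1-D_2)}{4k}\Big]^2 .$$

At $D_i=0$, it matches the root of $B$ in Ref. [4] for small speed differences.

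#### 3.2.3. The special case $D_1=D_2$

Take $\kappa_1=\kappa_2=1$. Then $h$ is even, so $x_-=-x_+$ and $x_+(0)>0$.

Comparing characteristic functions shows that $Q_1-Q_2$ has the law of $\sqrt\Lambda\,G$, where $\Lambda=\sum_n64G_n^2/j_n^4$ is independent of $G$. Hence, for $x>0$,

$$\sqrt{2\pi}\,h(x,\tau)=\lim_{\gamma\downarrow0}\langle K_\gamma(\tau+\Lambda)\rangle,\qquad K_\gamma(t)=t^{-1/2}e^{-x^2/2t-\gamma t}\quad(t>0).$$

Up to normalization, $K_\gamma$ is the density of a generalized inverse Gaussian variable $\Gamma$. This variable is self-decomposable [14]. So is $\Lambda$, being a sum of independent gamma variables, and hence so is the independent difference $\Gamma-\Lambda$. Every self-decomposable law is unimodal [15].

The density of $\Gamma-\Lambda$ at $\tau$ is proportional to $\langle K_\gamma(\tau+\Lambda)\rangle$. Passing to the limit, $h(x,\tau)$ cannot first decrease and later increase as a function of $\tau$.

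Suppose that $x_+(\tau_1)>x>x_+(\tau_2)$ for some $\tau_1<\tau_2$. Then $\partial_\tau h=h''/2$ would be negative at $\tau_1$ and positive at $\tau_2$, which we have just excluded. So $x_+$ is non-decreasing. It is analytic for $\tau>0$, being a simple zero of an analytic function, and it is unbounded by (18). It is therefore strictly increasing, which proves (IIIa).

#### 3.2.4. Unequal persistence times

Take $\kappa_1=1$ and $\kappa_2=D_2/D_1$, and let $f$ be the density of $Q$. In Appendix B we prove that

$$f''(\tfrac5{53})>0>f''(\tfrac1{10}),\qquad\text{and}\qquad f''''>0\ \text{ at every zero of }f''\text{ in }[\tfrac5{53},\tfrac1{10}]. \tag{19}$$

As $\kappa_2\to0$, $h(\cdot,0)$ converges uniformly to $f$, with all derivatives. So (19) also holds for $h(\cdot,0)$ when $\kappa_2$ is small enough. The sign pattern of $h''$ then gives

$$\frac5{53}<x_-(0)<\frac1{10},\qquad h''''\big(x_-(0),0\big)>0. \tag{20}$$

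Equal speeds correspond to $x=0$. By (20), this point lies outside the window for all small $\tau$, which proves (IIIb). Physically, the ring of the less persistent particle is displaced further inwards. The two rings then have different radii although the speeds agree.

Next, differentiate $h''(x_-(\tau),\tau)=0$. Since $h'''(x_-)<0$,

$$\frac{dx_-}{d\tau}\bigg|_{\tau=0}=-\frac{h''''}{2h'''}>0 .$$

So the left edge of the window first moves *inwards* on heating, whereas $x_-\to-\infty$ at large $\tau$ by (18). Any $x$ slightly above $x_-(0)$ thus lies inside the window at $\tau=0$, outside it at some $\tau>0$, and inside it again at large $\tau$. The contact force is re-entrant, and there are at least two threshold temperatures.

Finally, at $x=x_-(0)$ and $\tau=0$, Eqs. (17) and (20) give $\Psi(u_1)>\Psi(0)$ for some $u_1>0$. This inequality persists for slightly larger $x$, where $h''<0$, and then for small $\tau>0$. Contact is then a local minimum of $V_{\rm eff}$, and a deeper minimum lies at a nonzero distance. This completes (IIIc).

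### 3.3. Weak-coupling regime

A Gaussian approximation does not by itself exclude repulsion, because it says nothing about the tails. We show that, for all sufficiently large $\alpha$, the density $g(r)$ of $Z$ is non-increasing on its whole support.

This implies (II). Radially non-increasing densities are mixtures of uniform densities on centred discs, and the overlap of two discs does not increase as they are moved apart. Such densities are therefore closed under convolution. By (2), $\rho$ is then one of them, for any $a_1$, $a_2$ and $T$.

Let $P(y,\theta)$ be the density of $X={\rm Re}\,Z$ given $\theta(0)=\theta$, and let $\bar P(y)$ be its average over $\theta$. By time reversal, $P/2\pi$ is the stationary density of the process $\dot y=\cos\theta-y$. Hence

$$\mathcal AP+P=0,\qquad \mathcal A=\alpha\,\partial_\theta^2+(y-\cos\theta)\,\partial_y. \tag{21}$$

By (7a), all $y$-derivatives of $P$ are continuous, and they vanish for $|y|\ge1$. By (21), they are also twice continuously differentiable in $\theta$. We set $y_0=6/\sqrt\alpha$ with $\alpha>36$, and study the function

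$$\chi(y)=-\bar P'(y)/y .$$

#### 3.3.1. Central region

Itô's formula gives

$$(1+\alpha)X=\cos\theta(0)-\int_0^\infty e^{-s}\sin\theta\,d\theta .$$

The martingale part of $\sqrt\alpha X$ has quadratic variation

$$\frac{\alpha^2}{(1+\alpha)^2}\int_0^\infty ds\,e^{-2s}(1-\cos2\theta).$$

This is bounded by $1$. It tends to $1/2$ in mean square, uniformly in $\theta(0)$, because the cosine contribution has second moment $O(1/\alpha)$. The martingale central limit theorem then gives $u_\alpha(\sqrt\alpha\,p,\theta)\to e^{-p^2/4}$, uniformly in $\theta$.

Equation (7a) supplies the dominating function $Ce^{-c\min(p^2,\sqrt p)}$. Fourier inversion therefore yields

$$\alpha^{-1/2}P(\hat y/\sqrt\alpha,\theta)\to\pi^{-1/2}e^{-\hat y^2}, \tag{22}$$

uniformly in $\hat y$ and $\theta$, with all derivatives in $\hat y$.

This has two consequences for large $\alpha$. First, $\partial_y^2P(y_0,\theta)>0$ for every $\theta$. Second, since $\bar P$ is even,

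$$-\frac{\chi'(y)}{y}=\int_0^1\!dt\int_0^1\!dt'\;t^2\,\bar P''''(tt'y).$$

For the limiting Gaussian, this equals $4\pi^{-1/2}e^{-\hat y^2}$, which is bounded away from zero on $[0,6]$. So $\chi$ decreases on $[0,y_0]$.

#### 3.3.2. Tail region

We extend the convexity at $y_0$ up to the edge of the support by the maximum principle. Differentiating (21) twice shows that $U=\partial_y^2P$ satisfies $(\mathcal A+3)U=0$. For $y\ge y_0$, the positive function

$$S=y^{-4}\Big(1+\frac{4\cos\theta}{\alpha y}\Big)$$

satisfies

$$(\mathcal A+3)S=-y^{-4}\Big[1+\frac{8\cos\theta}{\alpha y}-\frac{20\cos^2\theta}{\alpha y^2}\Big]<0, \tag{23}$$

because $\alpha y\ge36$ and $\alpha y^2\ge36$.

Suppose that $U/S$ had a negative minimum $-m$ for $y_0\le y\le1$. This minimum would be interior, since $U>0$ at $y_0$ and $U=0$ at $1$. The non-negative function $U+mS$ would vanish there, so at that point

$$(\mathcal A+3)(U+mS)=\alpha\,\partial_\theta^2(U+mS)\ge0 .$$

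This contradicts (23). Hence $\bar P''\ge0$ on $[y_0,1]$. As $\bar P'(1)=0$, the function $-\bar P'$ is non-negative and non-increasing there, and so is $\chi$.

Thus $\chi$ is non-increasing on all of $[0,\infty)$. Abel inversion gives

$$g(r)=\frac1\pi\int_0^\infty dt\;\chi\big(\sqrt{r^2+t^2}\big),$$

which is non-increasing in $r$. This completes the proof of (II).

## 4. Conclusion

We have characterized the emergent repulsion of two harmonically coupled ABPs at finite persistence. It is absent at every distance above the temperature $T_A$, and also beyond a universal value of $D_i/k$.

At strong coupling, the conclusions of Ref. [4] remain correct when $D_i/k\to0$ at fixed $T>0$. They change when $T$ is of order $v^2D^2/k^3$ or smaller. There, a speed difference is neither necessary nor sufficient for repulsion, and the threshold temperature need not be unique.

The results carry over to any pair among $N$ particles with all-to-all springs, as in Ref. [3]. The separation of such a pair obeys the same equation with $k$ replaced by $Nk/2$.

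Some questions remain open. We have shown that the optimal $\alpha_*$ is finite and exceeds $2.1$, but we have not computed it. The smallness conditions on $\epsilon$ and $D_2/D_1$ in (III) are also not explicit. Finally, uniqueness of the threshold for $D_1=D_2$ is proved only in the scaling limit. At intermediate coupling, it could be examined using (11).

## Appendix A. Decay of the characteristic function

We prove (7). Throughout, $C$ and $c$ denote positive absolute constants whose values may change.

**Single-interval estimates.** Consider disjoint time intervals in $[0,2]$. On an interval $I$ of length $\ell$, use Lévy's midpoint decomposition $\theta=\bar\theta+t\,\Delta(s)$, where $\Delta$ is the tent function of unit height. The Gaussian variables $t$ have variance $\alpha\ell/2$. They are independent of one another and of the path $\bar\theta$. Conditioning on $\bar\theta$ gives

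$$|u_\alpha|\le\Big\langle\prod_I|E_I|\Big\rangle,\qquad E_I=\langle e^{\mathrm i\psi(t)}\rangle_t,\qquad \psi(t)=q\int_Ids\,e^{-s}\cos(\bar\theta+t\Delta).$$

We always have $|\psi''|\le q\ell$. The density of $t$ has supremum and total variation at most $C(\alpha\ell)^{-1/2}$. The contribution of $|t|\le\delta$ to $|E_I|$ is therefore at most

$$\frac{C}{\sqrt{m\alpha\ell}}\quad\text{if }|\psi''|\ge m\text{ there},\qquad\quad \frac{C}{m\sqrt{\alpha\ell}}+\frac{q\ell}{m^2}\quad\text{if }|\psi'|\ge m\text{ there}. \tag{A1}$$

The first bound is van der Corput's lemma [16, Ch. VIII], and the second follows from one integration by parts. The event $|t|>\delta$ has probability at most $Ce^{-c\delta^2/\alpha\ell}$. So does the event that $\bar\theta$ moves by more than $\delta$ within $I$.

**Large $q$.** Take $\delta=1/10$. Outside these two events, the angle stays within $1/5$ of its initial value on $I$. Either its sine or its cosine then keeps a fixed sign and has modulus at least $1/2$. So one of the cases in (A1) applies with $m=cq\ell$.

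If $\alpha\ell\le1\le\alpha q\ell^2$, it follows that $|E_I|$ is bounded by a variable with mean at most

$$C(\alpha q\ell^2)^{-1/2}+Ce^{-c/\alpha\ell}.$$

This variable depends only on the increments within $I$, so the bounds for different intervals are independent.

Choose $\ell=K_0(\alpha q)^{-1/2}$ with $K_0$ large, and then choose $K\gg K_0^2$. For $q\ge K\max(\alpha,1/\alpha)$, the mean is at most $1/2$. Placing $\lfloor1/\ell\rfloor$ intervals in $[1,2]$ gives

$$|u_\alpha(q,\theta)|\le2^{-\lfloor1/\ell\rfloor}\le Ce^{-c\sqrt{\alpha q}}. \tag{A2}$$

**The range $\alpha\ge1$, $q\le K\alpha$.** Use $\lfloor1/\ell\rfloor$ intervals of length $\ell=1/K\alpha$ in $[0,1]$, and now condition only on the angles at their endpoints. Each interval contributes a factor $\langle e^{\mathrm iq\ell V}\rangle$, where

$$V=\ell^{-1}\int_Ids\,e^{-s}\cos\theta,\qquad |V|\le1,\qquad q\ell\le1 .$$

After rescaling time by $\ell$, the bridge has the fixed diffusion constant $1/K$. The conditional variance of $V$ is a continuous, strictly positive function of the initial angle, the angular increment, the position of $I$, and $\ell\in[0,1/K]$. By compactness, it is at least $c$ whenever the increment lies in $[-1,1]$. These events are independent, and each has probability at least $c$.

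Let $V'$ be a conditionally independent copy of $V$. On such an event, the squared modulus of the factor is $\langle\cos q\ell(V-V')\rangle\le1-cq^2\ell^2$. Hence

$$|u_\alpha|\le(1-cq^2\ell^2)^{\lfloor1/\ell\rfloor}\le e^{-cq^2/\alpha},$$

where the last constant has absorbed the fixed number $K$. Together with (A2), this proves (7a).

**The range $\alpha\le1$.** For $q\le K/\alpha$, we use $|J_0(y)|\le Cy^{-1/2}$ and ${\rm Prob}(|Z|<1/2)\le4\alpha/3$. These give $|\phi_\alpha|\le Cq^{-1/2}+C\alpha\le Cq^{-1/2}$, which is (7b) in this range.

For $q\ge K/\alpha$, add the intervals $[0,\frac12]$ and $[\frac12,1]$ to those used in (A2). Suppose that $\sigma=|\sin\theta(0)|\ge\sqrt\alpha$, and use $\delta=\sigma/8$ on these two intervals.

Except with probability $C\alpha/\sigma^2$, the path $\bar\theta$ stays within $\delta$ of $\theta(0)$ on $[0,1]$. In that case $|\psi'|\ge cq\sigma$ for $|t|\le\delta$, and (A1) bounds each of the two new factors by

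$$\frac{C}{q\sigma\sqrt\alpha}+\frac{C}{q\sigma^2}+Ce^{-c\sigma^2/\alpha}\le\frac{C\sqrt\alpha}{\sigma}.$$

Therefore

$$|u_\alpha(q,\theta)|\le C\min\Big(1,\frac{\alpha}{\sin^2\theta}\Big)e^{-c\sqrt{\alpha q}}.$$

Averaging over $\theta$ gives $C\sqrt\alpha\,e^{-c\sqrt{\alpha q}}$, which implies (7b) after reducing $c$.

## Appendix B. The left inflection point

We prove (19). Write $x=1/2w$ and $z=\sqrt w$, so that the interval in (19) becomes $5\le w\le5.3$.

**Bessel estimate.** Start from $I_1(s)=\pi^{-1}se^s\int_0^2dy\sqrt{y(2-y)}\,e^{-sy}$. Deforming the segment into the rays $y=t/s$ and $y=2+t/s$, with $t>0$, gives

$$1+R(s)\equiv\sqrt{2\pi s}\,e^{-s}I_1(s)=\frac2{\sqrt\pi}\int_0^\infty dt\,\sqrt t\,e^{-t}\Big[\sqrt{1-\tfrac t{2s}}\pm\mathrm ie^{-2s}\sqrt{1+\tfrac t{2s}}\Big].$$

This holds for non-real $s$ with ${\rm Re}\,s>0$, and the bound below extends to real $s$ by continuity. The principal square root obeys $|\sqrt{1-\zeta}-1+\zeta/2|\le|\zeta|^2/2$. For ${\rm Re}\,s\ge20$, it follows that

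$$|R|\le\frac3{8|s|}+\frac{15}{32|s|^2}+2e^{-2{\rm Re}\,s}<0.02 .$$

With $s=\sqrt{8\lambda}$, Eq. (15) thus becomes

$$\langle e^{-\lambda Q}\rangle=(\pi/2)^{1/4}s^{3/4}e^{-s/2}A(s),\qquad A=(1+R)^{-1/2},\qquad |A-1|<0.011 .$$

**Laplace inversion.** The singularities in $\lambda$ lie on the negative real axis. We may therefore move the Bromwich contour to the parabola $s=4z(z+\mathrm it)$, $t\in\mathbb R$. On it, ${\rm Re}\,s=4w\ge20$ and $\lambda x-s/2=-w-t^2$.

Consequently, $f^{(n)}(x)$ is a positive multiple of $F_{2n+7/4}$, where

$$F_\nu=\langle(z+\mathrm it)^\nu A\rangle_t,\qquad H_\nu=\langle(z+\mathrm it)^\nu\rangle_t,$$

and $t$ is a centred Gaussian with variance $1/2$. The derivatives $f''$ and $f''''$ correspond to $\nu=23/4$ and $\nu=39/4$.

For $w\le5.3$, the Gaussian moments give $\langle(w+t^2)^3\rangle<205$ and $\langle(w+t^2)^5\rangle<8002$. Setting $\omega=w^{-1/8}$, we obtain

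$$|F_{23/4}-H_{23/4}|<2.26\,\omega,\qquad|F_{39/4}-H_{39/4}|<89\,\omega. \tag{B1}$$

**Evaluation of $H_\nu$.** Gaussian integration by parts gives

$$H_{\nu+1}=zH_\nu-\tfrac\nu2H_{\nu-1}.$$

For $\nu<0$ we have $H_\nu\propto\int_0^\infty dy\,y^{-\nu-1}e^{-zy-y^2/4}>0$. The recursion at $\nu=-5/4$ and $\nu=-1/4$ then shows that

$$H_{3/4}=(z+\eta/z)H_{-1/4}\qquad\text{with }0<\eta<\tfrac18 .$$

Taylor's theorem gives $H_{-1/4}\ge\omega\,(1-5/64w)>0.98\,\omega$. Iterating the recursion, we find

$$\frac{H_{19/4}}{H_{-1/4}}=z\Big(w^2-\tfrac92w+\tfrac{183}{64}\Big)+\frac\eta z\Big(w^2-\tfrac{33}8w+\tfrac{105}{64}\Big), \tag{B2}$$

$$\frac{H_{23/4}}{H_{-1/4}}=w^3-\tfrac{55}8w^2+\tfrac{291}{32}w-\tfrac{627}{512}+\eta\Big(w^2-\tfrac{13}2w+\tfrac{447}{64}\Big), \tag{B3}$$

$$H_{39/4}=\tfrac{23}8z\Big(\tfrac{33}4-w\Big)H_{19/4}+\Big(w^2-\tfrac{93}8w+\tfrac{945}{64}\Big)H_{23/4}. \tag{B4}$$

**Signs.** At $w=5$, the coefficient of $\eta$ in (B3) is negative, and the ratio is below $-2.63$. At $w=5.3$, that coefficient is positive, and the ratio exceeds $2.73$. Since $0.98\times2.63>2.26$, Eq. (B1) gives $f''(1/10)<0<f''(5/53)$.

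At any zero of $f''$ in between, (B1) gives $|H_{23/4}|<2.26\,\omega$. The coefficient of $H_{23/4}$ in (B4) has modulus below $19$, so the second term of (B4) has modulus below $43\,\omega$.

On the same interval, the coefficient of $\eta$ in (B2) is positive, $w(33/4-w)>15.63$, and $w^2-\frac92w+\frac{183}{64}>5.35$. The first term of (B4) therefore exceeds

$$\tfrac{23}8\times15.63\times5.35\times0.98\,\omega>235\,\omega .$$

Hence $F_{39/4}>(235-43-89)\,\omega>0$, which proves (19).
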